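# Remarks on Suslin's conjecture

Claude

*Autonomous unpublished manuscript*

Beilinson [B] deduced the standard conjectures in characteristic zero from the motivic t-structure conjecture and, separately, from the surjectivity part of Suslin's conjecture on Lawson homology. This note exploits the injectivity part, for 1-cycles only. Over $\mathbb C$, Suslin's conjecture turns out to imply Voevodsky's smash-nilpotence conjecture up to motives without homology (1.1). Over $\overline{\mathbb F}_p$, its $\ell$-adic counterpart together with conservativity is *equivalent* to the existence of the motivic t-structure, and gives the conjectures of Beilinson and Parshin without Tate's conjecture (2.2).

Both theorems are implications between open conjectures. In characteristic zero I do not reach the t-structure, and I cannot exclude the motives without homology.

## §1. Suslin's conjecture gives smash-nilpotence up to phantoms

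**1.1.** In this section the base field is $\mathbb C$. All coefficients are rational, and $X$ is a smooth projective variety. Let $CHM$ be the category of covariant Chow motives and $\mathbb L=\mathbb Q(1)[2]$, so that $CH_m(X)=\mathrm{Hom}(\mathbb L^m,M(X))$. Homology is a tensor functor $H=\oplus H_a$ from $CHM$ to super vector spaces. A *phantom* is a Chow motive $P$ with $H(P)=0$. It is expected that all phantoms vanish; for the transcendental motive of a surface this is Bloch's conjecture.

Voevodsky's conjecture [V] says that for every numerically trivial cycle $z$ on $X$, some exterior power $z^{\times N}$ is rationally trivial on $X^N$. It implies the standard conjectures in characteristic zero and the Kimura–O'Sullivan finite-dimensionality conjecture.

Suslin's conjecture says that the map $L_rH_a(X)\to H_a(X)$ from Lawson homology is bijective for $a\ge\dim X+r$ and injective for $a=\dim X+r-1$. See [FHW]; both assertions are contained in the sheaf-theoretic formulation of [B] 2.1. We use two of its consequences. One is the standard conjectures ([B] 2.2). The other is:

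(S) *If $X$ has even dimension $n$, then $L_1H_n(X)\to H_n(X)$ is injective.*

**Theorem.** *Assume Suslin's conjecture, or merely the standard conjectures and (S). Let $z\in CH_m(X)$ be numerically trivial. Then for some $N$ the morphism $z^{\times N}:\mathbb L^{mN}\to M(X^N)$ factors through a phantom.*

**Corollary.** *Under the same assumption, the following are equivalent:*

*(i) Voevodsky's conjecture holds over every field of characteristic zero.*

*(ii) Complex Chow motives are finite-dimensional.*

*(iii) Every complex phantom is zero.*

Voevodsky's conjecture is known to follow from the Lefschetz standard conjecture together with the full Bloch–Beilinson–Murre conjectures; see [K2] Theorem 2. Finite-dimensionality alone disposes of cycles in odd motives ([Ki] 6.1), and this is the basis of the special cases in [KS], [L]. The difficulty lies in the even motives, which we reach by an induction on the dimension of the cycle.

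**1.2.** The morphisms that factor through a phantom form a tensor ideal in $CHM$. Let $\mathcal Q$ be the idempotent completion of the quotient. It is a rigid tensor category with $\mathrm{End}(\mathbf 1)=\mathbb Q$, and $H$ factors through it.

Call a morphism $f$ of $\mathcal Q$ *nil* if $f^{\otimes N}=0$ for some $N$. Sums of nil morphisms are nil, and so are their compositions with arbitrary morphisms. We must show that $z$ is nil in $\mathcal Q$.

**1.3.** The next lemma is a form of the results of Del Padrone and Mazza [DM]. We include a proof in order to have the explicit identity.

Let $\mathcal C$ be an idempotent complete rigid tensor $\mathbb Q$-category with $\mathrm{End}(\mathbf 1)=\mathbb Q$, and let $H$ be a tensor functor from $\mathcal C$ to super vector spaces over a field of characteristic zero. Suppose $H(M)$ has dimension $(a|b)$. Let $\lambda$ be the rectangular Young diagram with $a+1$ rows and $b+1$ columns, so that the Schur functor $S_\lambda$ kills $H(M)$.

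**Lemma.** *Suppose that $S_\lambda M=0$, and that $e\in\mathrm{End}(M)$ acts on $H(M)$ as the projector onto the even part. Then $(e-1)^ae^b=0$. Moreover $M=M^+\oplus M^-$, where $H(M^+)$ is even, $H(M^-)$ is odd, and $\Lambda^{a+1}M^+=\mathrm{Sym}^{b+1}M^-=0$.*

*Proof.* Put $N=(a+1)(b+1)$. Let $c=\sum c_\sigma\sigma\in\mathbb Q[S_N]$ be the central idempotent of $\lambda$, and $d$ the dimension of the corresponding representation. Set
$$\Phi(t)=\sum_\sigma c_\sigma\,a^{k(\sigma)-1}\,t^{l(\sigma)-1},$$
where $k(\sigma)$ is the number of cycles of $\sigma$ and $l(\sigma)$ is the length of the cycle containing $N$. If $g$ is any endomorphism with $\mathrm{tr}(g^j)=a$ for all $j\ge1$, the partial trace of $c\circ(g^{\otimes(N-1)}\otimes1)$ over the first $N-1$ factors equals $\Phi(g)$. This applies to $e$. Since $c$ acts as zero on $M^{\otimes N}$, we get $\Phi(e)=0$.

To compute $\Phi$, take a diagonal operator $g$ on a super vector space of dimension $(a+1|b+1)$, with even eigenvalues $(x_i)=(1,\dots,1,s)$ and odd eigenvalues $(y_j)=(0,\dots,0,t)$. The factorization formula of Berele and Regev [BR] gives the supertrace
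$$\mathrm{tr}(c\circ g^{\otimes N})=d\prod_{i,j}(x_i-y_j)=d\,(1-t)^as^b(s-t).$$
Differentiate in $s$ at $s=t$. At that point $\mathrm{tr}(g^j)=a$ for $j\ge1$, and $\partial g/\partial s$ is the projector onto an even eigenline with eigenvalue $t$. Since $c$ is central, we obtain
$$N\Phi(t)=d\,(1-t)^at^b.$$
This proves the identity.

Let $M^+$ and $M^-$ be the generalized eigenspaces of $e$ for $1$ and $0$. By the Littlewood–Richardson rule, $S_\lambda M$ has a summand $S_\mu M^+\otimes\mathrm{Sym}^{b+1}M^-$, where $\mu$ is $\lambda$ with one row removed. The object $S_\mu M^+$ has dimension $1$, so $\mathbf 1$ is a summand of its product with its dual. Hence $\mathrm{Sym}^{b+1}M^-=0$. Removing a column instead gives $\Lambda^{a+1}M^+=0$. $\square$

**1.4.** For the rest of §1 assume the standard conjectures. Then homological and numerical equivalence agree, the Künneth projectors are algebraic, and homological motives form a semisimple abelian category [J].

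**Lemma.** *Let $Y$ be a projective variety, possibly singular or reducible, and $p:Y_0\to Y$ a projective resolution. Every $j$-cycle $w$ on $Y$ whose class in $H_{2j}(Y)$ vanishes is the direct image of a homologically trivial cycle on $Y_0$.*

*Proof.* Choose a cycle $w_0$ with $p_*w_0=w$. Let $Y_1$ be a projective resolution of $Y_0\times_YY_0$, and $\delta:M(Y_1)\to M(Y_0)$ the difference of the two projections. By mixed Hodge theory ([D] 8.2) the sequence
$$H_{2j}(Y_1)\xrightarrow{\ \delta\ }H_{2j}(Y_0)\to H_{2j}(Y)$$
is exact. So the morphism $w_0:\mathbb L^j\to M(Y_0)$ of homological motives lands in the image of $\delta$. By semisimplicity it lifts to $M(Y_1)$. In other words, $w_0-\delta w_1$ is homologically trivial for some cycle $w_1$ on $Y_1$. Its direct image is $w$. $\square$

**1.5.** The cycle map factors through the Friedlander–Mazur operations $s:L_rH_a(X)\to L_{r-1}H_a(X)$, the last target being $L_0H_a(X)=H_a(X)$.

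A morphism $f$ from a projective variety $Y$ to the Chow monoid $C_r(X)$ defines a map $\Gamma_f$ from $j$-cycles on $Y$ to $(j+r)$-cycles on $X$. For $p:Y_0\to Y$ one has $\Gamma_{fp}=\Gamma_fp_*$. If $Y$ is smooth, $\Gamma_f$ induces on Chow groups the action of the correspondence defined by $f$. We need the following theorem of Friedlander ([F1] §3):

*If an $m$-cycle $z$ satisfies $s^jz=0$ in $L_{m-j}H_{2m}(X)$, then $z$ is a sum of cycles $\Gamma_f(w)$, where $Y$ is projective and possibly singular, $f:Y\to C_{m-j}(X)$ is a morphism, and $w$ is a $j$-cycle with zero class in $H_{2j}(Y)$.*

**Proposition.** *Assume (S). If $m\ge1$ and $\dim X\le2m$, every homologically trivial $z\in CH_m(X)$ is a sum of images, under correspondences, of homologically trivial $(m-1)$-cycles on smooth projective varieties.*

*Proof.* Since $X$ is a retract of its product with a projective space, we may suppose $\dim X=2m$. The element $s^{m-1}z\in L_1H_{2m}(X)$ maps to zero in $H_{2m}(X)$, so it vanishes by (S). Apply Friedlander's theorem with $j=m-1$, and then 1.4. $\square$

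This amounts to a comparison of the topological filtration on cycles with Nori's filtration; cf. [F1], [F2].

**1.6.** *Proof of the theorem.* We show that a homologically trivial $m$-cycle $z$ on a connected $X$ of dimension $n$ is nil in $\mathcal Q$. We use induction on $(m,n)$ in the lexicographic order.

(a) *The case $n\le2m$.* If $m=0$, then $z=0$. Otherwise apply 1.5 and the induction hypothesis.

(b) *The case $n>2m+1$.* Choose a hypersurface section $Y\subset X$, possibly singular, containing the support of $z$. Its complement is smooth and affine, so it has no Borel–Moore homology in degree $2m+1<n$. Therefore $H_{2m}(Y)\to H_{2m}(X)$ is injective. By 1.4, $z$ comes from a homologically trivial $m$-cycle on a resolution of $Y$. That cycle is nil by induction.

(c) *The case $n=2m+1$.* The lemma in 1.3 applies to $M=M(X)$ in $\mathcal Q$, because $S_\lambda M$ is a phantom and the Künneth projectors are algebraic. Let $p^-$ be the projector onto $M^-$.

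Let $i:X'\to X$ be a smooth hyperplane section. By weak Lefschetz, $i_*:H_j(X')\to H_j(X)$ is surjective for $j<n$, and $i^*:H_j(X)\to H_{j-2}(X')$ is injective for $j>n$. By semisimplicity there are correspondences
$$\sigma:M\to M(X'),\qquad\tau:M(X')\otimes\mathbb L\to M$$
such that $i_*\sigma$ acts on $H_j(X)$ as $(-1)^j$ for $j<n$, $\tau i^*$ acts as $(-1)^j$ for $j>n$, and each acts as zero in the remaining degrees. Let $\pi$ be a correspondence inducing the projector onto $H_n(X)$, and put
$$\varphi=i_*\sigma+\tau i^*-p^-\pi\in\mathrm{End}_{\mathcal Q}(M).$$
As $n$ is odd, $\varphi$ acts on every $H_j(X)$ as $(-1)^j$. Applying 1.3 to $e=(1+\varphi)/2$ gives $(\varphi-1)^a(\varphi+1)^b=0$, so $\varphi$ is invertible. It remains to see that the three terms of
$$\varphi z=i_*(\sigma z)+\tau(i^*z)-p^-\pi z$$
are nil.

The cycle $\sigma z$ is a homologically trivial $m$-cycle on a variety of dimension $2m$, and $i^*z$ is a homologically trivial $(m-1)$-cycle (zero if $m=0$). Both are nil by induction. The last term is a morphism $\mathbb L^m\to M^-$. Permutations act trivially on tensor powers of $\mathbb L^m$, so its $(b+1)$-st tensor power factors through $\mathrm{Sym}^{b+1}M^-=0$. $\square$

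*Proof of the corollary.* The theorem and (iii) give Voevodsky's conjecture over $\mathbb C$. This gives (i), since any cycle is defined over a finitely generated field, and extension of the base field is injective on rational Chow groups.

Conversely, if $P$ is a phantom, (i) applied to $\mathrm{id}_P$ gives $P^{\otimes N}=0$. Since $P$ is a summand of $P\otimes P^\vee\otimes P$, it follows that $P=0$.

Finally, (iii) implies (ii) by 1.3, and (ii) implies (iii) by [Ki] 7.3. $\square$

## §2. In characteristic $p$, Suslin's conjecture and conservativity give the motivic t-structure

**2.1.** Now let $k=\overline{\mathbb F}_p$. Let $DM_k$ be the category of geometric motives with rational coefficients. For a fixed $\ell\ne p$, write $H_a(E)$ for the homology of the $\ell$-adic realization of $E$. The *conservativity conjecture* says that $H(E)=0$ implies $E=0$.

Let $DM_k^{\mathrm{eff}}\subset DM_k$ be the thick subcategory generated by the motives of smooth varieties. By de Jong's theorem it is already generated by effective Chow motives. Recall that $\mathrm{Hom}(P,Q[i])=0$ for Chow motives $P,Q$ and $i>0$, and that
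$$K_i(X)_{\mathbb Q}=\bigoplus_m\mathrm{Hom}(\mathbb L^m[i],M(X))$$
for smooth projective $X$.

For such $X$ and $r\ge0$ define
$$L_rH_a(X)=\varinjlim_{E\to M(X)}H_a(E),\qquad E\in DM_k^{\mathrm{eff}}\otimes\mathbb L^r.$$
The indexing category is filtered, as one sees using direct sums and cones. By *Suslin's conjecture over $k$* we mean the assertion that $L_rH_a(X)\to H_a(X)$ is bijective for $a\ge\dim X+r$ and injective for $a=\dim X+r-1$.

*Remark.* The colimit is the homology of the $r$-th step $\underline{\mathrm{Hom}}^{\mathrm{eff}}(\mathbb L^r,M(X))\otimes\mathbb L^r$ of the slice filtration [HK]. This inner Hom is represented by the sheaf of families of $r$-cycles on $X$. Over $\mathbb C$, evaluating that sheaf on topological simplices gives Lawson homology [FW]. This explains the terminology; the comparison is not used below.

**2.2. Theorem.** *The following assertions are equivalent:*

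*(i) $DM_k$ has a motivic t-structure in the sense of [B] 1.2, that is, a non-degenerate t-structure for which the tensor product and the realization are t-exact.*

*(ii) The conservativity conjecture and Suslin's conjecture hold over $k$.*

*(iii) The conservativity conjecture holds, and $L_1H_a(X)\to H_a(X)$ is injective for all smooth projective $X$ and all $a\ge\dim X$.*

*(iv) For every smooth projective $X$, rational and numerical equivalence coincide (Beilinson's conjecture), and $K_i(X)_{\mathbb Q}=0$ for $i>0$ (Parshin's conjecture).*

The main point is (iii)$\Rightarrow$(iv). Geisser [G] derived Parshin's conjecture from the conjectures of Tate and Beilinson, and Kahn [K1] derived (iv) from Tate's conjecture and finite-dimensionality. We borrow from them, and ultimately from Soulé, the use of Frobenius eigenvalues. They need Tate's conjecture to handle the summands of $M(X)$ on which Frobenius acts as on $\mathbb L^m$. Here those summands are handled by induction on $m$.

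**2.3.** Call a Chow motive $P$ *pure of degree $j$* if $H_a(P)=0$ for $a\ne j$.

**Lemma.** *Assume conservativity.*

*(a) Chow motives are finite-dimensional, and homological equivalence equals numerical equivalence.*

*(b) Every Chow motive is a finite sum of indecomposable ones, and these are pure. A morphism between non-isomorphic indecomposables is zero on homology.*

*(c) If $P$ and $Q$ are pure of different degrees, then $\mathrm{Hom}(P,Q[i])=0$ for all $i$.*

*(d) An effective Chow motive which is pure of degree $j\ge0$ is a summand of some $M(X)$ with $\dim X\le j$.*

*Proof.* (a) The Künneth projectors are algebraic by [KM], and there are no non-zero phantoms. So 1.3 gives finite-dimensionality.

For the second assertion we use, as in [Bo] §4, the weight complex functor $t$ from $DM_k$ to the bounded homotopy category of numerical motives. It is an exact tensor functor extending the natural functor on Chow motives.

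Suppose that $M$ is a Chow motive and $f:\mathbf 1\to M$ is numerically trivial with $H(f)\ne0$. Replacing $M$ by $M^+$, we may assume that $H(M)$ is even, of dimension $a$. The cone $C$ of $f$ has even homology of dimension $a-1$, so $\Lambda^aC=0$ by conservativity. But $t(C)=M\oplus\mathbf 1[1]$, so $\Lambda^at(C)$ has the non-zero summand $\Lambda^a(\mathbf 1[1])=\mathbf 1[a]$. This is a contradiction.

(b) By (a) and [J], homological motives form a semisimple category, and its simple objects are pure. Homologically trivial endomorphisms of Chow motives are nilpotent by [Ki] 7.5. So direct sum decompositions and isomorphisms lift from homological motives to Chow motives.

(c) A morphism $f:P\to Q[i]$ is defined over some $\mathbb F_q$, and it commutes with the Frobenius endomorphisms $F$. By the Weil conjectures and nilpotence, $F_P$ is killed by a rational polynomial whose roots have absolute value $q^{j/2}$, where $j$ is the degree of $P$. The same holds for $Q$ with its own degree. The two polynomials are coprime, so $f=0$.

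(d) Let $P$ be a summand of $M(Y)$. Cut each component of $Y$ of dimension greater than $j$ down to dimension $j$ by smooth hyperplane sections, and call the result $X$. By weak Lefschetz, $M(X)\to P$ is surjective on homology. It therefore has a section modulo homological equivalence, and then a true section by nilpotence. $\square$

**2.4. Proposition.** *Assume 2.2(iii). For every $m\ge0$ the following hold:*

*$(A_m)$ If $P$ is an indecomposable effective Chow motive not isomorphic to $\mathbb L^m$, then $\mathrm{Hom}(\mathbb L^m[i],P)=0$ for all $i$.*

*$(B_m)$ If $E\in DM_k^{\mathrm{eff}}$, every morphism $\mathbb L^m[i]\to E$ which is zero on homology is zero.*

*Proof.* By 2.3(c), only motives $P$ of degree $2m$ matter in $(A_m)$. By 2.3(d), the only indecomposable effective motive of degree $0$ is $\mathbf 1$. So $(A_0)$ holds.

$(A_m)\Rightarrow(B_m)$. Let $P$ be as in $(A_m)$. We claim that also $\mathrm{Hom}(P,\mathbb L^m[i])=0$ for all $i$. Again we may suppose that $P$ has degree $2m$. By 2.3(d) and Poincaré duality, $P'=P^\vee\otimes\mathbb L^{2m}$ is effective. It is indecomposable and not isomorphic to $\mathbb L^m$. Hence
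$$\mathrm{Hom}(P,\mathbb L^m[i])=\mathrm{Hom}(\mathbb L^m[-i],P')=0.$$

Let $\mathcal A$ be the thick subcategory generated by $\mathbb L^m$, and $\mathcal B$ the one generated by the other indecomposable effective Chow motives. There are no non-zero morphisms between $\mathcal A$ and $\mathcal B$ in either direction. So the objects $A\oplus B$, with $A\in\mathcal A$ and $B\in\mathcal B$, form a thick subcategory. It contains all effective Chow motives, and therefore equals $DM_k^{\mathrm{eff}}$.

The group $\mathrm{Hom}(\mathbb L^m,\mathbb L^m[i])$ is $\mathbb Q$ for $i=0$ and zero otherwise. So the objects of $\mathcal A$ are finite sums of shifts of $\mathbb L^m$, and $H$ is faithful on $\mathcal A$. This gives $(B_m)$.

$(B_{m-1})\Rightarrow(A_m)$ for $m\ge1$. Let $\xi:\mathbb L^m[i]\to P$, with $P$ as in $(A_m)$ and of degree $2m$. We may suppose $i\ge0$. Then $H(\xi)=0$: for $i>0$ by degree, and for $i=0$ by 2.3(b).

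By 2.3(d), $P$ is a summand of $M(X)$ with $\dim X\le2m$. View $\xi$ as a morphism to $M(X)$. Since $m\ge1$, it is an object of the category indexing $L_1H(X)$. A generator of the homology of $\mathbb L^m[i]$ thus defines an element of
$$\ker\bigl(L_1H_{2m+i}(X)\to H_{2m+i}(X)\bigr).$$
As $2m+i\ge\dim X$, this element is zero. The colimit is filtered, so $\xi$ has a factorization
$$\mathbb L^m[i]\xrightarrow{\ \eta\ }E\otimes\mathbb L\to M(X)$$
with $E$ effective and $H(\eta)=0$. Now $(B_{m-1})$ applies to $\eta\otimes\mathbb L^{-1}:\mathbb L^{m-1}[i]\to E$. Hence $\eta=0$ and $\xi=0$. $\square$

**2.5.** *Proof of the theorem.* (ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(iv). For $m<0$ the groups $\mathrm{Hom}(\mathbb L^m[i],M(X))$ vanish by 2.3(c). For $m\ge0$, $(A_m)$ shows that only the summands of $M(X)$ isomorphic to $\mathbb L^m$ contribute. So these groups vanish for $i>0$ and embed in homology for $i=0$. Together with 2.3(a), this is (iv).

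(iv)$\Rightarrow$(i) and (ii). By [J], Chow motives form a semisimple category, and $\mathrm{Hom}(P,Q[i])=0$ for Chow motives $P,Q$ and $i\ne0$. So every object of $DM_k$ is a finite sum of shifts of simple Chow motives. Each simple motive has non-zero homology, and is pure by [KM]. This gives conservativity. The sums of objects $P[-j]$, with $P$ pure of degree $j$, form the heart of a bounded t-structure. This t-structure is detected by $H$, so it is motivic.

Let $M_r$ be the sum of the isotypic components of $M(X)$ that lie in $DM_k^{\mathrm{eff}}\otimes\mathbb L^r$. Then $M_r\to M(X)$ is a final object of the indexing category in 2.1. Hence $L_rH_a(X)=H_a(M_r)$ embeds in $H_a(X)$ for all $a$.

If $X$ is connected of dimension $n$ and $a\ge n$, hard Lefschetz and conservativity identify the degree $a$ part of $M(X)$ with its degree $2n-a$ part tensored by $\mathbb L^{a-n}$. So the degree $a$ part lies in $M_r$ when $a\ge n+r$. This proves (ii).

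(i)$\Rightarrow$(iv). By [B] 1.3, the realization is conservative, is faithful on the heart, and detects which objects lie in the heart. In particular 2.3 applies. If $P$ is pure of degree $2m$, then $P[-2m]$ and $\mathbb L^m[-2m]$ lie in the heart. So $\mathrm{Hom}(\mathbb L^m[i],P)$ vanishes for $i>0$ and embeds in homology for $i=0$. The summands of other degrees contribute nothing by 2.3(c), and 2.3(a) finishes the proof. $\square$

*Remarks.* (a) In (iii)$\Rightarrow$(iv), conservativity enters only through 2.3(a). So it can be replaced there by finite-dimensionality of Chow motives and the equality of homological and numerical equivalence.

(b) By [G], Parshin's conjecture implies that rational Quillen and Milnor $K$-theory agree for every field of characteristic $p$. Thus 2.2(iii) also gives the Beilinson–Soulé vanishing conjecture in characteristic $p$.

(c) The splitting $DM_k^{\mathrm{eff}}=\mathcal A\oplus\mathcal B$ has no analogue over $\mathbb C$, where there are non-zero morphisms between pure motives of different degrees. This is why the induction of §1 gives nilpotence rather than vanishing.
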